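\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in,centering]{geometry}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\T}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title{Relations between powers of twists along exceptional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\T$ be an indecomposable algebraic triangulated category with Serre duality and finite-dimensional graded Hom spaces, not generated by a single exceptional cycle. Every exceptional cycle in $\T$, and in particular every spherical object, gives a twist autoequivalence. We prove that for $N\ge 200$ the $N$-th powers of these twists satisfy no relations other than the conjugation relations. The bound does not depend on $\T$, on the number of cycles, or on the Hom spaces between them. The only restriction is a separation condition on cycles of fractional Calabi-Yau dimension $1$, and it cannot be omitted. We also determine the stabilizers of the cycles, and show that a non-abelian twist group still contains a free group of rank two after the $N$-th powers are factored out. The results apply to the family of all spherical objects on a K3 surface or a Calabi-Yau manifold of higher dimension, and over a symmetric algebra.
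\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{} Spherical objects [ST], and more generally the exceptional cycles of N. Broomhead, D. Pauksztello and D. Ploog [BPP], are a principal source of autoequivalences of triangulated categories: each cycle $E$ gives a twist $T_E$. P. Guo and P. Zhang [GZ] locate these cycles in the Auslander-Reiten quiver, and list them, apart from band complexes, for perfect complexes over a gentle algebra. Once the cycles are known, one wants to know which group their twists generate.

\vskip5pt

There are answers for few cycles and for special configurations. Groups generated by two twists have been determined by A. Keating [Ke], Y. Volkov [V], and F. Barbacovi and K. Kikuta [BK]. Configurations of type $ADE$ give braid groups ([ST], [BT], [NV]), and J. Kim [Ki] has a freeness criterion under a formality assumption. In general the relations between twists depend on the category. For Dehn twists on a surface, N. Ivanov [I, \S 12] asked whether all but the obvious relations disappear on passing to high powers. F. Dahmani [D] proved this for exponents divisible by a large constant depending on the surface.

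\vskip5pt

We prove the corresponding statement for arbitrary triangulated categories, with an absolute bound on the exponent (Theorem \ref{main}). No classification of objects, geometric model or stability condition is used.

\subsection{} Throughout, $\Bbbk$ is an algebraically closed field, and $\T$ is a $\Bbbk$-linear algebraic Krull-Schmidt triangulated category with Serre functor $S$, in which
$$\hom(X,Y):=\dim\Hom^\bullet(X,Y)=\sum_{s\in\mathbb Z}\dim\Hom(X,Y[s])$$
is finite for all $X,Y$. We write $\langle E\rangle$ for the thick subcategory generated by $E$. {\it We assume that $\T$ is indecomposable, and that $\T\ne\langle E\rangle$ for every exceptional cycle $E$.}

\vskip5pt

A {\it cycle} means an exceptional cycle $(E_1,\dots,E_n)$, up to rotation and up to shifts of its terms; see Subsection 2.1. We identify it with $E=\bigoplus E_i$ and put $n_E=n$. If $S^nE_1\cong E_1[m]$, the {\it defect} of $E$ is $\delta_E=n-m$. So a $d$-spherical object has defect $1-d$. Two cycles $E,F$ are {\it orthogonal} if $\hom(E,F)=0$, and they {\it cross} if they are neither equal nor orthogonal. Put
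$$i(E,F)=\frac{\hom(E,F)}{\sqrt{n_En_F}}\ \ \mbox{ if } E\ne F,\qquad i(E,E)=0.$$
This is symmetric, and $i(E,F)^2$ is an integer.

\subsection{} Our first result says that Hom spaces grow under a twist as intersection numbers of curves grow under a Dehn twist (compare [FM, Propositions 3.2 and 3.4]).

\begin{Thm}\label{growth} Let $X$ and $Y$ be cycles crossing a cycle $E$, and put $p=\hom(E,X)\hom(E,Y)/n_E$.

$(1)$ \ No term of $X$ lies in $\langle E\rangle$.

$(2)$ \ $\big|\hom(X,T_E^kY)-|k|\,p\big|\le\hom(X,Y)$ for all $k\in\mathbb Z$.

$(3)$ \ $\hom(X,T_E^kX)=|k|\hom(E,X)^2/n_E$ for all $k\ne0$.
\end{Thm}

Lower bounds related to $(2)$, without the factor $|k|$, appear in [Ke], [V], [BK] and [Sa]. The proof is in Section 3. It rests on a splitting criterion which comes from Serre duality (Lemma \ref{split}).

\subsection{} We shall see that the function $k\mapsto\hom(X,T_E^kY)$ has slope $-p$ on a maximal ray $(-\infty,\alpha]$, and slope $p$ on a maximal ray $[\beta,\infty)$. Define the {\it twisting number} of $X$ and $Y$ about $E$ by
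$$t_E(X,Y)=-\frac{\alpha+\beta}2 .$$

A set $\cS$ of cycles is {\it separated} if the following holds for each $E\in\cS$ of defect zero: some cycle crosses $E$, and for each $F\in\cS$ orthogonal to $E$, some cycle crosses $E$ and is orthogonal to $F$. These auxiliary cycles need not lie in $\cS$. {\it Any set of cycles of non-zero defect is separated.}

\begin{Thm}\label{twisting} Let $X,Y,Z$ be cycles crossing $E$, let $k\in\mathbb Z$, and put $t=t_E(X,Y)$.

$(1)$ \ $t_E(Y,X)=-t$ and $t_E(X,T_E^kY)=t+k$.

$(2)$ \ $|t_E(X,Y)+t_E(Y,Z)-t_E(X,Z)|\le3$.

$(3)$ \ $i(X,Y)\ge(|t|-2)\,i(X,E)\,i(E,Y)$.

$(4)$ \ $i(X,T_E^kY)-i(X,Y)\le(|t+k|-|t|+4)\,i(X,E)\,i(E,Y)$.

$(5)$ \ Let $E,F_1,\dots,F_s$ be pairwise orthogonal members of a separated set, and let $M$ be a product of powers of $T_{F_1},\dots,T_{F_s}$. Then $|t_E(X,MX)|\le3$.
\end{Thm}

Thus $t_E$ plays the role of the annular projection of H. Masur and Y. Minsky [MM], with constants that are the same in all categories. The proof is in Section 4.

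\subsection{} Fix an integer $N$. A set $\cS$ of cycles is {\it $N$-stable} if $T_E^{\pm N}F\in\cS$ for all $E,F\in\cS$. The set of all cycles is an example, and any set generates an $N$-stable one. Let $G(\cS)\subseteq\Aut(\T)$ be the group generated by the $T_E^N$ with $E\in\cS$, where autoequivalences are taken up to isomorphism. Put $\cS_X=\{F\in\cS\mid\hom(F,X)=0\}$. The main result is the following.

\begin{Thm}\label{main} Let $N\ge200$, and let $\cS$ be a separated $N$-stable set of cycles.

\vskip5pt

$(1)$ \ The assignment $x_E\mapsto T_E^N$ is an isomorphism
$$\big\langle\, x_E\ (E\in\cS)\ \big|\ x_Ex_Fx_E^{-1}=x_{T_E^NF}\ \ (E,F\in\cS)\,\big\rangle\ \cong\ G(\cS).$$
This group acts faithfully on the isomorphism classes of objects of $\T$.

\vskip5pt

$(2)$ \ The stabilizer in $G(\cS)$ of a cycle $X\in\cS$ is $\langle T_X^N\rangle\times G(\cS_X)$.

\vskip5pt

$(3)$ \ If $g\in G(\cS)$, $X\in\cS$ and $gX\ne X$, then $|t_E(X,gX)|\ge N-46$ for some $E\in\cS$.
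\end{Thm}

{\bf Remark.} $(1)$ \ For orthogonal $E$ and $F$, the relation says that $x_E$ and $x_F$ commute.

$(2)$ \ The theorem becomes false if the separation condition is dropped, if $\T$ is allowed to be generated by one cycle, or if $N\le5$; see Section 7. We do not determine the least admissible bound for $N$, nor the relations for sets which are not separated.

\vskip5pt

The proof is in Section 6. It is a peak reduction in the sense of Whitehead (see [LS]), and part $(3)$ is a form of Greendlinger's lemma. Statements like $(2)$ and $(3)$ for Dehn twists are in [DHS]. The arguments of [D] and [DHS] use a colouring of the curves by finitely many colours, whereas in $\T$ there need be no bound on the number of pairwise orthogonal cycles. Instead we follow a chain of maximal length in an ordered set of cycles (Lemma \ref{ladder}).

\subsection{} Part $(3)$ also controls what is left when the powers are factored out.

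\begin{Thm}\label{quotient} Let $N\ge200$, let $\cS$ be a separated $1$-stable set of cycles, and let $\Gamma$ be the group generated by the $T_E$ with $E\in\cS$. Put $G=G(\cS)$, a normal subgroup of $\Gamma$.

$(1)$ \ Each $T_E$ with $E\in\cS$ has order exactly $N$ in $\Gamma/G$.

$(2)$ \ If $\Gamma$ is not abelian, then $\Gamma/G$ contains a free group of rank two, and $G/[G,G]$ is free abelian of infinite rank.
\end{Thm}

In the next statement the assumptions in italics in Subsection 1.2 are part of the conclusion.

\begin{Cor}\label{CY} Let $\T$ be indecomposable and $d$-Calabi-Yau with $d\ne1$, and suppose that $K_0(\T)$ is not cyclic. Then Theorems \ref{main} and \ref{quotient} hold for the set of all spherical objects of $\T$, up to shift. This applies to $\mathcal D^b({\rm coh}\,V)$, for $V$ a smooth connected projective variety of dimension at least $2$ with trivial canonical bundle, and to $K^b(A\mbox{-}{\rm proj})$, for $A$ an indecomposable symmetric algebra with at least two simple modules.
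\end{Cor}

\section{\bf Preliminaries}

\subsection{Exceptional cycles} For $n\ge2$, an {\it exceptional $n$-cycle} ([BPP]) is a sequence of objects $E_i$, $i\in\mathbb Z/n$, such that $\Hom^\bullet(E_i,E_i)=\Bbbk$, the object $SE_i$ is a shift of $E_{i+1}$, and $\Hom^\bullet(E_i,E_j)=0$ for $j\ne i,i+1$. An {\it exceptional $1$-cycle} is an object $E$ with $SE\cong E[d]$ and $\Hom^\bullet(E,E)\cong\Bbbk\oplus\Bbbk[-d]$ for some $d$.

\vskip5pt

Since $\hom$ is finite, no non-zero object of $\T$ is isomorphic to a proper shift of itself. Also $\T\ncong\mathcal D^b(\Bbbk)$, because that category is generated by a $2$-cycle. So by [GZ, Theorem 1.1, Lemma 2.2 and Proposition 6.1], the terms of a cycle are indecomposable and pairwise non-isomorphic up to shift, and a cycle is determined by any one of its terms.

\vskip5pt

The space $\Hom^\bullet(E,E_i)$ has dimension $2$. It is spanned by the identity and by the connecting map $\omega_i:S^{-1}E_i\to E_i$ of an Auslander-Reiten triangle ([RV]). In particular $\omega_ig=0$ unless $g$ is a split epimorphism.

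\vskip5pt

The functor $S$ permutes the terms of a cycle transitively, up to shift. Hence, for a cycle $X$ and any object $Y$,
\begin{equation}\label{sym}\hom(X,Y)=\hom(Y,X),\qquad\hom(E_i,X)=\hom(E,X)/n_E.\end{equation}
In particular $i(E,X)^2$ is an integer, and $i(E,X)\ge1$ if $E$ and $X$ cross.

\subsection{Twists} Given $E$, put $R_iY=\Hom^\bullet(E_i,Y)$ and $RY=\bigoplus_iR_iY$. The twist is the cone of the evaluation map, formed in an enhancement of $\T$:
\begin{equation}\label{tri}\bigoplus_iR_iY\otimes E_i\longrightarrow Y\longrightarrow T_EY\longrightarrow\bigoplus_iR_iY\otimes E_i[1].\end{equation}
It is an autoequivalence ([ST], [BPP, Theorem 4.5]), and $\Phi T_E\cong T_{\Phi E}\Phi$ for any product $\Phi$ of twists and their inverses ([V, Lemma 2.6]). So such $\Phi$ preserve $i$ and the twisting numbers, and the relations in Theorem \ref{main} hold in $\Aut(\T)$.

\vskip5pt

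By \eqref{tri}, $T_EY\cong Y$ if $RY=0$, and $T_EE_i\cong S^{-1}E_i[1]$. Thus $T_E$ fixes every cycle which does not cross $E$. With $\lambda_E=\delta_E/n_E$ one has
\begin{equation}\label{deg}T_E^{n_E}E_i\cong E_i[\delta_E],\qquad T_E^jE_i\cong E_{i-j}[j\lambda_E+O(1)],\end{equation}
where $O(1)$ is bounded independently of $j$. If $E$ and $F$ cross, then $\lambda_E=\lambda_F$: apply $S^{n_En_F}$ to a non-zero finite-dimensional graded space $\Hom^\bullet(E_i,F_l)$.

\section{\bf Proof of Theorem \ref{growth}}

Fix a cycle $E$, write $T=T_E$, and let $\cE$ be the set of all shifts of the $E_i$.

\subsection{} Call an object {\it transverse} if it has no non-zero direct summand in $\langle E\rangle$. This property is preserved by shifts, finite sums, $S^{\pm1}$ and $T^{\pm1}$. Some transverse object $Y$ has $RY\ne0$; otherwise $\T$ would be the product of $\langle E\rangle$ and its orthogonal, contrary to our assumptions. Applying $S$ and shifts, we see that every $U\in\cE$ has a non-zero morphism to a transverse object.

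\vskip5pt

For an object $L$, let $\cN(L)\subseteq RL$ be the intersection of the kernels of $Ru$, over all morphisms $u$ from $L$ to transverse objects. It is spanned by morphisms $U\to L$ with $U\in\cE$. A {\it tower of length $j$} is an object $L=L_j$ obtained from some $L_1\in\cE$ by triangles
$$U_l\xrightarrow{\ \rho_l\ }L_l\longrightarrow L_{l+1}\longrightarrow U_l[1],\qquad U_l\in\cE,\quad0\ne\rho_l\in\cN(L_l)\qquad(1\le l<j).$$
If $L$ is a tower of length $j$, so is $S^{-1}L$.

\vskip5pt

Call $Y$ {\it $j$-exact} if every morphism from a tower $K$ of length less than $j$ to a shift of $Y$ kills $\cN(K)$. Every object is $1$-exact, and a transverse object is $j$-exact for all $j$. If $Y$ is $j$-exact, then for $l<j$ the sequences
\begin{equation}\label{ses}0\to\Hom^\bullet(U_l[1],Y)\to\Hom^\bullet(L_{l+1},Y)\to\Hom^\bullet(L_l,Y)\to0\end{equation}
are exact. So for a $j$-exact cycle $X$ and a tower $L$ of length $j$,
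\begin{equation}\label{lin}\hom(L,X)=j\hom(E,X)/n_E.\end{equation}

\begin{Lem}\label{split} Let $L$ be a tower of length $j$, and $Y$ a $j$-exact object. If $u:L\to Y$ is such that $Ru$ is injective, then $u$ is a split monomorphism.\end{Lem}

\begin{proof} We show by induction on $l\le j$ that $\Hom^\bullet(K_l,u)$ is injective for every tower $K_l$ of length $l$. For $l=1$ this is the hypothesis. Let $\varphi\in\Hom^\bullet(K_{l+1},L)$ satisfy $u\varphi=0$. By induction $\varphi$ vanishes on $K_l$. So $\varphi=\varphi'\pi$, where $\pi:K_{l+1}\to U_l[1]$ is the map in the defining triangle. By \eqref{ses} we have $u\varphi'=0$, and hence $\varphi'=0$.

In particular $\Hom(S^{-1}L,u)$ is injective. By Serre duality, $\Hom(Y,L)\to\Hom(L,L)$ is surjective.\end{proof}

\begin{Lem}\label{two} Every tower $L$ has $\dim RL=2$ and $\dim\cN(L)=1$. In particular, every tower can be prolonged.\end{Lem}

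\begin{proof} A non-zero morphism from $L_1$ to a transverse object extends to each $L_l$, by \eqref{ses}. So $\cN(L_l)\ne RL_l$. Suppose that $\dim RL_l=2$, as is true for $l=1$. If $\cN(L_l)=0$, then some morphism $u$ from $L_l$ to a transverse object has $Ru$ injective. It splits by Lemma \ref{split}, which is absurd. So $\dim\cN(L_l)=1$. The image of $R\rho_l$ is non-zero and lies in $\cN(L_l)$. Hence $R\rho_l$ has rank one, and $\dim RL_{l+1}=2+2-2=2$.\end{proof}

\begin{Lem}\label{fibre} Let $Y$ be transverse and $k\ge1$. There is a triangle $W\to Y\to T^kY\to W[1]$ in which $W$ is a direct sum of $\hom(E,Y)$ towers of length $k$.\end{Lem}

\begin{proof} We construct $u:W\to Y$ with the further property that $Ru$ is surjective. For $k=1$ take \eqref{tri}. Given $u$ for $k$, with cone $C\cong T^kY$, write $W=\bigoplus_aL^a$, and let $\rho^a:U^a\to L^a$ span $\cN(L^a)$. By Lemma \ref{two} and a dimension count, the $\rho^a$ form a basis of $\ker Ru$. Put $W'=\bigoplus_a{\rm Cone}(\rho^a)$, and extend $u$ to $u':W'\to Y$. The octahedral axiom gives a triangle
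$$\bigoplus_aU^a[1]\xrightarrow{\ e\ }C\longrightarrow{\rm Cone}(u')\longrightarrow\bigoplus_aU^a[2],$$
in which $e$ followed by $C\to W[1]$ is $\pm\bigoplus\rho^a[1]$. The map $RC\to RW[1]$ is injective, with image $(\ker Ru)[1]$. So the components of $e$ form a basis of $RC$. Thus $e$ is the evaluation map, and ${\rm Cone}(u')\cong TC$.\end{proof}

\subsection{Proof of Theorem \ref{growth}$(1)$} Suppose that a term of $X$ lies in $\langle E\rangle$. Applying $S$, all of them do. For every tower $L$ we have $\hom(L,E)=2$, by \eqref{sym} and Lemma \ref{two}. So $\hom(L,X)$ is bounded independently of $L$. By \eqref{lin} there is a largest $j$ such that $X$ is $j$-exact.

Then there are a tower $L$ of length $j$ and a morphism $u:L\to X[s]$ which does not kill $\cN(L)$. Choose $v:L\to Y_0$ with $Y_0$ transverse and $\ker Rv=\cN(L)$. By Lemma \ref{split}, $(u,v):L\to X[s]\oplus Y_0$ splits. Hence $L$ is a direct summand of $X[s]$.

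The number $\dim\cN(X_l)$ is the same for all terms $X_l$ of $X$, and $\dim\cN(L)=1$. So $L$ is a shift of a single term. Now $S^{n_X}$ fixes $L$ up to shift. It therefore fixes, up to shift, the source of the morphism spanning $\cN(L)$. Thus $n_E$ divides $n_X$. Since $\hom(E,X)=n_X\hom(E,L)=2n_X$, formula \eqref{lin} gives
$$2=\hom(L,X)=2j\,n_X/n_E.$$
Hence $j=1$, so $L\in\cE$ and $X=E$, a contradiction. \hfill$\square$

\subsection{Proof of Theorem \ref{growth}$(2)$ and $(3)$} Let $I(X,Y)$ be the image of
$$R:\Hom^\bullet(X,Y)\longrightarrow\bigoplus_i\Hom^\bullet_\Bbbk(R_iX,R_iY).$$
The target has dimension $p$. Put $f(k)=\hom(X,T^kY)$ and $r_k=\dim I(X,T^kY)$. Applying $\Hom^\bullet(-,T^kY)$ to the triangle \eqref{tri} for $X$ gives $\hom(TX,T^kY)=f(k)+p-2r_k$. That is,
\begin{equation}\label{slope}f(k)-f(k-1)=2r_k-p\in[-p,p].\end{equation}
By $(1)$, the cycles $X$ and $T^jY$ are transverse. So Lemma \ref{fibre} for $T^jY$, together with \eqref{lin} and \eqref{sym}, gives
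\begin{equation}\label{low}f(j)+f(l)\ge(l-j)p\qquad(j<l).\end{equation}
These two formulas prove $(2)$.

Now let $Y=X$. The space $\Hom^\bullet(X,X)$ has a basis consisting of $n_X$ identities and $n_X$ maps $\omega_l$. The functor $R$ kills the $\omega_l$, and the images of the identities are linearly independent. So $r_0=n_X$, and $f(-1)=p$ by \eqref{slope}. Also $f(k)=f(-k)$ by \eqref{sym}. For $k\ge1$ we get $f(k)\le kp$ from \eqref{slope}, and $f(k)\ge(k+1)p-f(-1)=kp$ from \eqref{low}. This proves $(3)$. \hfill$\square$

\section{\bf Proof of Theorem \ref{twisting}}

We keep the notation of Section 3.

\subsection{} By \eqref{slope} and \eqref{low}, the integer $f(k)-kp$ is non-increasing in $k$, and bounded below for $k\ge0$. So $r_k=p$ for $k\gg0$. Likewise $r_k=0$ for $k\ll0$. Thus the integers $\alpha=\alpha(X,Y)$ and $\beta=\beta(X,Y)$ of Subsection 1.4 exist. Here $\alpha+1$ is the least $k$ with $r_k>0$, and $\beta$ is the greatest $k$ with $r_k<p$.

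Call $I(X,Y)$ {\it full} if it has dimension $p$. Note that $I(Y,Z)\circ I(X,Y)\subseteq I(X,Z)$, that $\dim I(TX,TY)=\dim I(X,Y)$, and that all the spaces $R_iX$, $R_iY$, $R_iZ$ are non-zero.

\begin{Lem}\label{width} One has $\alpha\le\beta\le\alpha+4$.\end{Lem}

\begin{proof} The first inequality is clear. By Theorem \ref{growth}$(3)$ and \eqref{slope}, $I(X,T^lX)$ and $I(Y,T^lY)$ are full for $l\ge2$. Let $k\ge\alpha+5$, and consider the composites
$$X\longrightarrow T^2X\longrightarrow T^{\alpha+3}Y\longrightarrow T^kY.$$
The spaces $I$ of the first and the third step are full. That of the middle step is non-zero, since $r_{\alpha+1}>0$. Applying powers of $S$, we see that its projection to the $i$-th summand is non-zero for every $i$. Multiplying a non-zero matrix on both sides by arbitrary matrices, we obtain a spanning set of the space of matrices. So $I(X,T^kY)$ is full.\end{proof}

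\subsection{Proof of Theorem \ref{twisting}$(1)$--$(4)$} $(1)$ \ Interchanging $X$ and $Y$ replaces $f(k)$ by $f(-k)$, and replacing $Y$ by $T^lY$ replaces $f(k)$ by $f(k+l)$.

\vskip5pt

$(2)$ \ The composite of a non-zero space $I$ with a full one, in either order, is non-zero. Hence
$$\alpha(X,Z)\le\alpha(X,Y)+\beta(Y,Z)+1,\qquad\alpha(X,Z)\le\beta(X,Y)+\alpha(Y,Z)+1.$$
Add these, and use $\alpha(X,Z)\ge-t_E(X,Z)-2$ from Lemma \ref{width}. We get $t_E(X,Y)+t_E(Y,Z)-t_E(X,Z)\le3$. Interchanging $X$ and $Z$ gives the lower bound.

\vskip5pt

$(3)$ \ We may assume that $t>2$, so that $X\ne Y$. Then $\beta\le2-t<0$, and $f(0)=f(\beta)-\beta p\ge(t-2)p$. Divide by $\sqrt{n_Xn_Y}$.

\vskip5pt

$(4)$ \ Extend $f$ to $\mathbb R$ by linear interpolation. The function $f(x)-p|x+t|$ is non-increasing as $x$ moves away from $-t$, and its slopes are at most $2p$ in absolute value. It is locally constant outside $[\alpha,\beta]$, an interval with centre $-t$ and radius at most $2$. So it varies by at most $4p$, which gives $f(k)-f(0)\le(|t+k|-|t|+4)p$. For $X\ne Y$, divide by $\sqrt{n_Xn_Y}$; the convention $i(X,X)=0$ can only decrease the left side. For $X=Y$, use Theorem \ref{growth}$(3)$. \hfill$\square$

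\subsection{} For $(5)$ we first treat one twist.

\begin{Lem}\label{one} Let $E,F$ be orthogonal members of a separated set, and let $X$ cross $E$. Then $t_E(X,T_F^mX)$ is bounded as a function of $m\in\mathbb Z$.\end{Lem}

\begin{proof} By $(2)$, and since $T_F$ fixes $E$, changing $X$ changes this function by at most $6$. The function is zero if $X$ is orthogonal to $F$. This settles the case $\delta_E=0$. So assume that $\delta_E\ne0$ and that $X$ crosses $F$. Then $\lambda:=\lambda_E=\lambda_X=\lambda_F\ne0$. By $(1)$ we may take $m\ge0$. Put $Z=T_F^mX$ and $t=t_E(X,Z)$. All terms $O(1)$ below are independent of $m$, $j$ and $k$.

The natural map $X\to Z$ has its cone in $\langle F\rangle$, so it induces $RX\cong RZ$. Hence $r_0>0$ for the pair $(X,Z)$. So $\alpha\le-1$, and $t\ge-1$ by Lemma \ref{width}.

For the upper bound, let $k$ be an integer with $0<k\le t-2$. Then $\beta\le-k$, so $\hom(T^kX,Z)=\hom(X,Z)-kp$. Let $W\to X\to T^kX$ be the triangle on the natural map $X\to T^kX$. By the long exact sequence, the map
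$$\theta:\Hom^\bullet(X,Z)\longrightarrow\Hom^\bullet(W,Z)$$
has rank at least $kp$.

We bound this rank by degrees. The cone of $X\to Z$ is an iterated extension of the objects $T_F^jV'$, $0\le j<m$, where $V'$ is a fixed sum of shifts of terms of $F$. By \eqref{deg}, $\Hom^\bullet(X,T_F^jV')$ lies in degrees $-j\lambda+O(1)$. So $\Hom^\bullet(X,Z)$ lies in degrees $s$ with $\lambda s\le O(1)$. Similarly $W$ is an iterated extension of the objects $T^jV$, $0\le j<k$, where $V=\bigoplus R_iX\otimes E_i$. Since $RZ\cong RX$, the space $\Hom^\bullet(T^jV,Z)$ has dimension $p$ and lies in degrees $j\lambda+O(1)$. Only boundedly many $j$ contribute to degrees $s$ with $\lambda s\le O(1)$. So the rank of $\theta$ is bounded, and hence so are $k$ and $t$.\end{proof}

\subsection{Proof of Theorem \ref{twisting}$(5)$} The twists $T_{F_j}$ generate an abelian group which fixes $E$. On this group put $q(g)=t_E(X,gX)$. By $(2)$, $|q(gh)-q(g)-q(h)|\le3$. So $\bar q(g)=\lim_mq(g^m)/m$ exists, $|q-\bar q|\le3$, and $\bar q$ is a homomorphism because the group is abelian. By Lemma \ref{one}, $\bar q$ vanishes on the generators. Hence $|q|\le3$. \hfill$\square$

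\begin{Lem}\label{indep} Let $M=\prod T_E^{k_E}$ be a finite product over pairwise orthogonal members of a separated set. If $M$ fixes every object up to isomorphism, then all $k_E$ are zero.\end{Lem}

\begin{proof} If $\delta_E\ne0$, then $T_E^{k_E}E_1\cong ME_1\cong E_1$ forces $k_E=0$, by \eqref{deg}. If $\delta_E=0$, choose $X$ crossing $E$. By Theorem \ref{twisting}$(1)$ and $(5)$, the number $0=t_E(X,M^lX)$ differs from $lk_E$ by at most $3$, for every $l$.\end{proof}

\section{\bf Cycles with large twisting number}

The lemmas of this section are the counterparts of the Behrstock inequality [Be] and of the ordering of large projections in [CLM] and [BBF]. We give proofs, since the constants are needed.

\subsection{The order} Put $d_E(X,Y)=|t_E(X,Y)|$ if $X$ and $Y$ both cross $E$, and $d_E(X,Y)=0$ otherwise. By Theorem \ref{twisting}$(3)$, $d_E(X,Y)>3$ implies that $i(X,Y)$ exceeds both $i(X,E)$ and $i(E,Y)$. Only one of these three numbers can exceed the other two. Therefore
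\begin{equation}\label{beh}d_E(X,Y)>3\ \Longrightarrow\ 0<i(X,E)<i(X,Y),\quad d_X(E,Y)\le3,\quad d_Y(X,E)\le3.\end{equation}
We use Theorem \ref{twisting}$(2)$ in the following form: if $X$ and $X'$ cross $E$ and $d_E(X,X')\le3$, then replacing $X$ by $X'$ changes $t_E(X,Y)$ by at most $6$.

Let $P(X,Y)$ be the set of cycles $E$ with $d_E(X,Y)\ge16$. For $E,F\in P(X,Y)$, write $E<F$ if $d_E(X,F)>3$. Adjoin $X$ as a least element and $Y$ as a greatest element.

\begin{Lem}\label{order} $(1)$ \ The relation $<$ is a strict partial order, and its chains have bounded length. Two distinct members of $P(X,Y)$ are comparable if and only if they cross. Interchanging $X$ and $Y$ reverses the order.

$(2)$ \ If $A<E<B$, then $|t_E(A,B)-t_E(X,Y)|\le12$.

$(3)$ \ If $A<B$ and $d_E(A,B)\ge28$, then $E\in P(X,Y)$ and $A<E<B$.
\end{Lem}

\begin{proof} Let $E,F\in P(X,Y)$. If $E<F$, then $E$ and $F$ cross, and \eqref{beh} gives successively
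\begin{equation}\label{four}d_F(X,E)\le3,\qquad d_F(E,Y)\ge10,\qquad d_E(F,Y)\le3,\qquad d_E(X,F)\ge10.\end{equation}
By symmetry, $E<F$ is equivalent to $d_F(E,Y)>3$. If $E$ and $F$ cross, then $d_E(X,F)+d_E(F,Y)\ge13$, so $E<F$ or $F<E$. Assertion $(2)$ follows from \eqref{four}.

If $E<F<H$ in $P(X,Y)$, then $d_F(E,H)\ge4$ by $(2)$. So $H$ crosses $E$ and $d_E(F,H)\le3$. Hence $d_E(X,H)\ge4$, that is, $E<H$. Finally, $E<F$ implies $i(X,E)<i(X,F)<i(X,Y)$, and the squares of these numbers are integers. This proves $(1)$.

For $(3)$, suppose that $A\ne X$. Then $d_A(X,B)\ge10$ and $d_A(E,B)\le3$, so $d_A(X,E)\ge4$. Hence $X$ crosses $E$ and $d_E(X,A)\le3$. Likewise, if $B\ne Y$, then $d_B(E,Y)\ge4$, the cycle $Y$ crosses $E$, and $d_E(B,Y)\le3$. So $d_E(X,Y)\ge16$ and $A<E<B$.\end{proof}

\subsection{Chains}

\begin{Lem}\label{chain} Let $A_0,\dots,A_{k+1}$ be cycles, $k\ge1$, with $d_{A_j}(A_{j-1},A_{j+1})\ge28$ for $1\le j\le k$. Then $A_1<\dots<A_k$ is a chain in $P(A_0,A_{k+1})$. In particular $A_0\ne A_{k+1}$.\end{Lem}

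\begin{proof} Fix $h$. We claim that for $j>h$ the cycle $A_h$ crosses $A_j$, and $d_{A_j}(A_h,A_{j-1})\le3$. This is clear for $j=h+1$. If it holds for some $j\le k$, then $d_{A_j}(A_h,A_{j+1})\ge22$, and \eqref{beh} gives it for $j+1$. The same is true for the reversed sequence. So $d_{A_j}(A_h,A_l)\ge16$ whenever $h<j<l$. Take $(h,l)=(0,k+1)$ and $(h,l)=(0,j+1)$.\end{proof}

\section{\bf Proof of Theorems \ref{main} and \ref{quotient}}

Let $N\ge200$, and let $\cS$ be separated and $N$-stable. Write $\widetilde G=\widetilde G(\cS)$ for the group given by the presentation in Theorem \ref{main}$(1)$. It acts on cycles through $G=G(\cS)$. We call $x_E^{\pm1}$ a {\it letter along $E$}. By the defining relations, a conjugate of a letter is a letter.

\subsection{Moves} Fix $X\in\cS$, and call $\hgt(Y)=i(X,Y)$ the {\it height} of $Y$. A {\it move at $Y$} is a letter $h$ along a cycle $H$ which crosses both $X$ and $Y$. It is {\it non-increasing} if $\hgt(hY)\le\hgt(Y)$, and {\it efficient} if $d_H(X,hY)\le d_H(X,Y)-30$.

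By Theorem \ref{twisting}$(4)$, an efficient move strictly lowers the height, and a non-increasing move has $d_H(X,hY)\le d_H(X,Y)+4$. Since a move changes $t_H(X,Y)$ by $\pm N$, a non-increasing move satisfies
\begin{equation}\label{half}d_H(X,Y)\ge N/2-2\ge98,\quad\mbox{and its exponent has the sign opposite to that of }t_H(X,Y).\end{equation}

\begin{Lem}\label{peak} Let $f$ and $h$ be moves at $Y$ along different cycles $F$ and $H$, with $f$ efficient and $h$ non-increasing. Then $fhY$ or $hfY$ has height less than $\hgt(Y)$.\end{Lem}

\begin{proof} If $F$ and $H$ are orthogonal, then $t_F(X,hY)$ is within $6$ of $t_F(X,Y)$, by Theorem \ref{twisting}$(2)$ and $(5)$. So Theorem \ref{twisting}$(4)$ gives $\hgt(fhY)<\hgt(hY)\le\hgt(Y)$.

Otherwise $F$ and $H$ are comparable in $P(X,Y)$. The lemma is unchanged when $(X,Y,f,h)$ is replaced by $(Y,X,f^{-1},h^{-1})$. So we may assume that $F<H$. Then $d_F(H,Y)\le3$, $d_H(X,F)\le3$ and $i(X,F)<i(X,H)$.

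Suppose first that $hY$ crosses $F$, and put $s=d_F(H,hY)$. Then $t_F(X,hY)$ is within $s+9$ of $t_F(X,Y)$. Since $f$ is efficient at $Y$, Theorem \ref{twisting}$(4)$ gives
$$\hgt(fhY)-\hgt(hY)\le(2s-8)\,i(X,F)\,i(F,hY).$$
If $s\le3$, we are done. If $s>3$, then $(s-2)\,i(F,hY)\le i(H,hY)=i(H,Y)$ by Theorem \ref{twisting}$(3)$, and so
\begin{equation}\label{loss}\hgt(fhY)-\hgt(hY)\le2\,i(X,H)\,i(H,Y).\end{equation}
This inequality also holds if $hY$ does not cross $F$, for then $fhY=hY$. In both remaining cases, \eqref{beh} shows that $d_H(F,hY)\le3$. Hence $d_H(X,hY)\le9$ and $d_H(X,Y)\ge N-9$. By Theorem \ref{twisting}$(4)$,
$$\hgt(hY)-\hgt(Y)\le-(N-22)\,i(X,H)\,i(H,Y).$$
Adding \eqref{loss} completes the proof.\end{proof}

\subsection{Finding an efficient move} The next lemma is the main step. A single move changes the twisting numbers about other cycles by bounded amounts, but along a long sequence of moves these errors could add up. A chain of maximal length keeps them under control.

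\begin{Lem}\label{ladder} Let $Z_0,\dots,Z_m=X$ be cycles, $m\ge1$, with $Z_{l+1}=h_lZ_l$ for a non-increasing move $h_l$ at $Z_l$. Then there are $q<m$ and letters $f_0,\dots,f_q$ such that

{\rm(i)} \ $f_l$ is an efficient move at $Z_l$, and $f_q=h_q$;

{\rm(ii)} \ $f_{l+1}=f_l$ or $f_{l+1}=h_lf_lh_l^{-1}$, for $l<q$;

{\rm(iii)} \ $f_0$ is a letter along a cycle $F$ with $d_F(X,Z_0)\ge N-46$.
\end{Lem}

\begin{proof} {\bf Step 1.} \ Write $t_B=t_B(X,Z_0)$, and let $Q=\{B\in\cS\mid d_B(X,Z_0)\ge46\}$. This subset of $P(X,Z_0)$ is non-empty by \eqref{half}. Choose a chain $A_1<\dots<A_k$ in $Q$ of maximal length, and put $A_0=X$, $A_{k+1}=Z_0$. For $1\le j\le k$ let
$$\cB_j=\{B\in Q\mid A_{j-1}<B<A_{j+1}\}.$$
It contains $A_j$. By maximality no two of its members are comparable, so they are pairwise orthogonal.

Call $B\in Q$ {\it strong} if $|t_B|\ge N-46$. Call a finite product $M=\prod_{B\in\cB_j}T_B^{Nm_B}$ {\it admissible} for $j$ if $m_B=0$ for all strong $B$. In that case $|t_B+Nm_B|\ge46$ for every $B\in\cB_j$. By Lemma \ref{order}$(2)$ and Theorem \ref{twisting}$(1)$, $(2)$, $(5)$,
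\begin{equation}\label{local}|t_B(A_{j-1},MA_{j+1})-t_B-Nm_B|\le18,\qquad\mbox{so}\quad d_B(A_{j-1},MA_{j+1})\ge28.\end{equation}

{\bf Step 2.} \ {\it If $M$ is admissible for $j$, and $H\in\cS$ satisfies $d_H(A_{j-1},MA_{j+1})\ge86$, then $H\in\cB_j$.}

Suppose that $H$ crosses some $B\in\cB_j$. By \eqref{local}, $H$ and $B$ are comparable in $P(A_{j-1},MA_{j+1})$. By Lemma \ref{order}$(2)$, and since $MB=B$, either $d_H(A_{j-1},B)\ge74$ or $d_{M^{-1}H}(B,A_{j+1})\ge74$. Now apply Lemma \ref{order}$(3)$ and $(2)$ in $P(X,Z_0)$. We find that $H$ or $M^{-1}H$ is a member of $Q$, lying strictly between $A_{j-1}$ and $B$, or strictly between $B$ and $A_{j+1}$. Replacing $A_j$ by this member and $B$ gives a longer chain, a contradiction.

So if $H\notin\cB_j$, then $H$ is orthogonal to all members of $\cB_j$. Then $d_H(A_{j-1},A_{j+1})\ge80$ by Theorem \ref{twisting}$(5)$. By Lemma \ref{order}$(3)$ and $(2)$ we get $H\in\cB_j$ after all.

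\vskip5pt

{\bf Step 3.} \ A {\it frame at time $l$} consists of cycles $X=A_0^l,A_1^l,\dots,A_{k+1}^l=Z_l$ and, for each $1\le j\le k$, an element $g_j\in G$ and an admissible product $M_j$, such that
$$(A_{j-1}^l,\ A_j^l,\ A_{j+1}^l)=g_j\,(A_{j-1},\ A_j,\ M_jA_{j+1}).$$
At time $0$ there is the frame with all $g_j=M_j=1$. For any frame, \eqref{local} and Lemma \ref{chain} show that $A_1^l<\dots<A_k^l$ is a chain in $P(X,Z_l)$. In particular there is no frame at time $m$. Moreover, by \eqref{local} and Lemma \ref{order}$(3)$, $(2)$,
\begin{equation}\label{global}|t_{g_jB}(X,Z_l)-t_B|\le30\qquad\mbox{for all strong }B\in\cB_j.\end{equation}

Given a frame at time $l<m$, we try to construct one at time $l+1$. Let $h_l$ be a letter along $H$. By \eqref{half}, $H\in P(X,Z_l)$. Let $u$ be the greatest index with $A_u^l<H$, and $v$ the least with $H<A_v^l$. Then $u<v$. For $u<j<v$, the cycle $A_j^l$ does not cross $H$, so $h_l$ fixes it. Hence we may define
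$$A_j^{l+1}=A_j^l\quad(j<v),\qquad A_j^{l+1}=h_lA_j^l\quad(j>u).$$
Let $1\le j\le k$. If $j+1<v$, keep $g_j$ and $M_j$. If $j-1>u$, replace $g_j$ by $h_lg_j$ and keep $M_j$.

In the remaining case $A_{j-1}^l<H<A_{j+1}^l$. By \eqref{half} and Lemma \ref{order}$(2)$, the cycle $B=g_j^{-1}H$ has $d_B(A_{j-1},M_jA_{j+1})\ge86$. So $B\in\cB_j$ by Step 2. Then $H$ does not cross $A_j^l$, so $(u,v)=(j-1,j+1)$, and
$$(A_{j-1}^{l+1},\ A_j^{l+1},\ A_{j+1}^{l+1})=g_j\,(A_{j-1},\ A_j,\ T_B^{\pm N}M_jA_{j+1}).$$
If $B$ is not strong, keep $g_j$ and replace $M_j$ by $T_B^{\pm N}M_j$. This completes the new frame. If $B$ is strong, stop.

\vskip5pt

{\bf Step 4.} \ The construction must stop at some time $q<m$, with an index $j$ and a strong $B\in\cB_j$. For $l\le q$, let $F_l$ be the image of $B$ under the element $g_j$ of the frame at time $l$. Then $F_0=B$, the cycle $F_{l+1}$ is $F_l$ or $h_lF_l$, and $h_q$ is a letter along $F_q$.

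Let $f_l$ be the letter along $F_l$ whose exponent has the sign opposite to that of $t_B$. By \eqref{global}, $t_{F_l}(X,Z_l)$ has the sign of $t_B$ and absolute value at least $N-76$. Since $N\ge200$, the move $f_l$ is efficient. Finally $f_q=h_q$, by \eqref{half}.\end{proof}

\subsection{Peak reduction} For a word $s_r\cdots s_1$ in letters, put $Y_0=X$ and $Y_j=s_jY_{j-1}$. Call the word {\it ascending} if each $s_j$ is a move at $Y_{j-1}$ and $\hgt(Y_0)<\hgt(Y_1)<\dots<\hgt(Y_r)$.

\begin{Prop}\label{normal} Let $g\in\widetilde G$ be a product of $r$ letters. Then $g=uwv$, where $u,w,v$ are words of total length at most $r$, the letters of $u$ and $v$ are along cycles not crossing $X$, and $w$ is ascending.\end{Prop}

\begin{proof} Use induction on $r$. We may assume that no shorter word represents $g$. Let $g=s_r\cdots s_1$, with $s_j$ a letter along $H$. If $H$ does not cross $X$, move $s_j$ to the left end, conjugating the letters that it passes. If $H$ does not cross $Y_{j-1}$, move $s_j$ to the right end, conjugating $s_j$ itself; it becomes a letter along a cycle not crossing $X$. In both cases, induction applies to the other $r-1$ letters. So we may assume that in every word of length $r$ for $g$, each $s_j$ is a move at $Y_{j-1}$.

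Choose such a word for which the list of heights of $Y_1,\dots,Y_r$, sorted in decreasing order, is lexicographically least. This is possible since the squares of the heights are integers. We claim that this word is ascending. If not, let $c$ be least with $\hgt(Y_{c+1})\le\hgt(Y_c)$. By \eqref{half} there is no non-increasing move at $X$, so $c\ge1$.

Apply Lemma \ref{ladder} to $Z_l=Y_{c-l}$ and $h_l=s_{c-l}^{-1}$. By (ii), $f_{l+1}h_l=h_l'f_l$ in $\widetilde G$, where $h_l'$ is the letter $f_lh_lf_l^{-1}$ or $h_l$. Hence
$$h_q\cdots h_1h_0=h_{q-1}'\cdots h_0'f_0.$$
Substitute the inverse of this identity into the word. The length is unchanged, and $Z_1,\dots,Z_q$ are replaced by $f_0Z_0,\dots,f_{q-1}Z_{q-1}$. By (i), all of these have height less than $\hgt(Y_c)$.

Put $f=f_0$ and $h=s_{c+1}$. The new word passes through $fY_c$, $Y_c$, $hY_c$ by means of the subword $hf^{-1}$. If $f$ and $h$ are along the same cycle, then $f=h$ by \eqref{half}, and the word can be shortened, which is excluded. Otherwise, the identities
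$$hf^{-1}=f^{-1}\cdot(fhf^{-1})=(hf^{-1}h^{-1})\cdot h$$
allow us to replace $Y_c$ by either of $fhY_c$ and $hfY_c$, again without changing the length. By Lemma \ref{peak}, one of them has height less than $\hgt(Y_c)$.

Altogether, $Z_0=Y_c$ and $Z_1,\dots,Z_q$ have been replaced by cycles of height less than $\hgt(Y_c)$. This contradicts the choice of the word.\end{proof}

In this decomposition $\hgt(gX)=\hgt(wX)$. So $gX=X$ if and only if $w$ is empty.

\begin{Lem}\label{multi} An element $g\in\widetilde G(\cS)$ which fixes every member of $\cS$ is a product of powers $x_E^{k_E}$ along pairwise orthogonal cycles $E\in\cS$.\end{Lem}

\begin{proof} Use induction on the length $r$ of a word for $g$, for all $\cS$ at once. Write $g=x_X^{\pm1}g'$, with $X\in\cS$ and $g'$ of length $r-1$. Then $g'$ fixes $X$. By Proposition \ref{normal}, $g'$ is a product of at most $r-1$ letters along cycles not crossing $X$. These commute with $x_X$. So $g=x_X^kg''$, where $g''$ is a product of at most $r-1$ letters along members of $\cS_X$. The set $\cS_X$ is separated and $N$-stable, and $g''$ fixes all its members. Apply the induction hypothesis in $\widetilde G(\cS_X)$, and map the result to $\widetilde G(\cS)$.\end{proof}

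\subsection{Proof of Theorem \ref{main}} $(1)$ \ The map $\widetilde G\to G$ is surjective. By Lemmas \ref{multi} and \ref{indep}, an element of $\widetilde G$ which fixes every object up to isomorphism is trivial.

\vskip5pt

$(2)$ \ By Proposition \ref{normal}, the stabilizer is generated by $T_X^N$ and $G(\cS_X)$, and these commute. It remains to note that
\begin{equation}\label{meet}T_X^j\in G(\cS_X)\ \Longrightarrow\ j=0.\end{equation}
Indeed, $T_X^j$ fixes every member of $\cS_X$. So by Lemma \ref{multi} it is a product of powers of twists along pairwise orthogonal members of $\cS_X$, and Lemma \ref{indep} applies.

\vskip5pt

$(3)$ \ Write $g=uwv$ as in Proposition \ref{normal}. Then $w$ is not empty. Read backwards, it is a sequence of non-increasing moves from $wX$ to $X$. By Lemma \ref{ladder}(iii), $d_F(X,wX)\ge N-46$ for some $F\in\cS$. Take $E=uF$. \hfill$\square$

\subsection{Proof of Theorem \ref{quotient}} $(1)$ \ Suppose that $T_E^j\in G$. It fixes $E$, so by Theorem \ref{main}$(2)$ we have $T_E^{j-Nk}\in G(\cS_E)$ for some $k$. By \eqref{meet}, $j=Nk$.

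\vskip5pt

$(2)$ \ Twists along orthogonal cycles commute, so $\cS$ contains a crossing pair. Choose one, $E$ and $F$, with $i(E,F)$ least. By \eqref{beh},
\begin{equation}\label{minpair}d_H(E,F)\le3\qquad\mbox{for all }H\in\cS.\end{equation}
Put $m=\lfloor N/4\rfloor\ge50$, $a=T_E^m$ and $b=T_F^m$. Let $g$ be a non-empty reduced word in the two elements $ab$ and $a^{-1}b^{-1}$. We claim that $gE\notin G\cdot E$. It follows that these two elements generate a free group of rank two in $\Gamma/G$, and that $G$ has infinitely many orbits on $\cS$. By Theorem \ref{main}$(1)$, $G/[G,G]$ is free abelian on the set of these orbits. So the claim proves $(2)$.

The word $g$ is an alternating product of powers of $T_E$ and $T_F$, with exponents $\pm m$ or $\pm2m$, and it involves $T_F$. Since $T_E$ fixes $E$ and normalizes $G$, we may delete the powers of $T_E$ at both ends. So $g=T_{F_1}^{k_1}\cdots T_{F_l}^{k_l}$ with $l$ odd, where $F_j=F$ for odd $j$, and $F_j=E$ for even $j$. Put
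$$A_0=E,\qquad A_j=T_{F_1}^{k_1}\cdots T_{F_{j-1}}^{k_{j-1}}F_j\quad(1\le j\le l+1).$$
Then $A_{l+1}=gE$ and $A_{j+1}=T_{A_j}^{k_j}A_{j-1}$, so $t_{A_j}(A_{j-1},A_{j+1})=k_j$. By Lemmas \ref{chain} and \ref{order}, $gE\ne E$, the cycles $A_1<\dots<A_l$ form a chain in $P(E,gE)$, and $d_{A_j}(E,gE)\le N/2+12$.

Suppose that $gE\in G\cdot E$. By Theorem \ref{main}$(3)$, some $H\in\cS$ has $d_H(E,gE)\ge N-46$. This $H$ is none of the $A_j$. Let $u$ be the greatest index with $A_u<H$, and $v$ the least with $H<A_v$. Then $d_H(A_u,A_v)\ge N-58$. The case $v=u+1$ contradicts \eqref{minpair}, since $\{A_u,A_{u+1}\}$ is a $\Gamma$-translate of $\{E,F\}$. So $A_{u+1}$ is orthogonal to $H$. Then $A_{u+2}=T_{A_{u+1}}^{k_{u+1}}A_u$ crosses $H$, so $v=u+2$. But now $d_H(A_u,A_v)\le3$ by Theorem \ref{twisting}$(5)$, a contradiction. \hfill$\square$

\subsection{Proof of Corollary \ref{CY}} Since $K_0(\T)$ is not cyclic, $\T\ncong\mathcal D^b(\Bbbk)$. By the results of [GZ] quoted in Subsection 2.1, and since $S\cong[d]$, every cycle is an indecomposable $d$-spherical object $E$. By [KYZ], $\langle E\rangle$ is equivalent to the category of finite-dimensional dg modules over $\Bbbk[z]$ with $\deg z=1-d$. Its Grothendieck group is cyclic, so $\langle E\rangle\ne\T$. All defects equal $1-d\ne0$, so the set of all cycles is separated.

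The two examples are indecomposable, and Calabi-Yau of dimension $\dim V$ and $0$, respectively. Their Grothendieck groups have rank at least two: for $V$, use the structure sheaf and a skyscraper sheaf. \hfill$\square$

\section{\bf Examples}

\begin{Ex} Let $B$ be the Artin group of a Dynkin graph of type $A$, $D$ or $E$ with at least two vertices. By [BT], $B$ acts faithfully by spherical twists on the $2$-Calabi-Yau category generated by the corresponding configuration. Let $C\subset B$ be the set of conjugates of the standard generators. Distinct cycles have distinct twists, by Theorem \ref{growth}$(3)$ and Lemma \ref{indep}, so $C$ is identified with a $1$-stable set of cycles. Hence for $N\ge200$ the normal closure of the $N$-th power of a standard generator has the presentation
$$\langle\,x_c\ (c\in C)\mid x_cx_{c'}x_c^{-1}=x_{c^Nc'c^{-N}}\ (c,c'\in C)\,\rangle.$$

For type $A_2$ and $1\le N\le5$, the quotient of $B$ by this normal closure is finite ([C]). So Theorem \ref{quotient}$(2)$ fails. A non-trivial central element then lies in the normal closure and fixes every cycle in $C$. As no two of these cycles are orthogonal, Theorem \ref{main}$(2)$ fails as well.
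\end{Ex}

\begin{Ex} Let $A$ be a gentle algebra and $\T=K^b(A\mbox{-}{\rm proj})$. By [GZ], the mouth of a characteristic component with AG-invariant $(n,m)$ is a cycle of defect $n-m$, and a band complex which is a cycle has defect zero. It is for such cycles of defect zero that the separation condition is needed.

For the Kronecker algebra, $\T\cong\mathcal D^b({\rm coh}\,\mathbb P^1)$. Two distinct skyscraper sheaves form an $N$-stable set of orthogonal cycles, for which $\widetilde G\cong\mathbb Z^2$. But both twists are isomorphic to $-\otimes\mathcal O(1)$.
\end{Ex}

\begin{Ex} The bounded derived category of a quiver of type $A_3$ has exactly two cycles ([GZ]), and it is generated by the one at the mouth. They have different lengths, so both are fixed by all twists, and $\widetilde G\cong\mathbb Z^2$. But autoequivalences act on the objects through the automorphism group of $\mathbb ZA_3$, which is virtually cyclic. So the assumption $\T\ne\langle E\rangle$ cannot be removed. See [V] for the group generated by these two twists, and for a similar example in type $D_4$.
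\end{Ex}

\begin{thebibliography}{99}

\bibitem[BK]{BK} F. Barbacovi, K. Kikuta, Spherical twists, relations and the center of autoequivalence groups of K3 surfaces, arXiv:2210.00228.

\bibitem[Be]{Be} J. Behrstock, Asymptotic geometry of the mapping class group and Teichm\"uller space, Geom. Topol. 10 (2006), 1523--1578.

\bibitem[BBF]{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, Publ. Math. IH\'ES 122 (2015), 1--64.

\bibitem[BT]{BT} C. Brav, H. Thomas, Braid groups and Kleinian singularities, Math. Ann. 351 (2011), 1005--1017.

\bibitem[BPP]{BPP} N. Broomhead, D. Pauksztello, D. Ploog, Discrete derived categories I: homomorphisms, autoequivalences and t-structures, Math. Z. 285 (2017), 39--89.

\bibitem[CLM]{CLM} M. Clay, C. Leininger, J. Mangahas, The geometry of right-angled Artin subgroups of mapping class groups, Groups Geom. Dyn. 6 (2012), 249--278.

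\bibitem[C]{C} H. S. M. Coxeter, Factor groups of the braid group, Proc. Fourth Canadian Math. Congress, Univ. of Toronto Press, 1959, 95--122.

\bibitem[D]{D} F. Dahmani, The normal closure of big Dehn twists and plate spinning with rotating families, Geom. Topol. 22 (2018), 4113--4144.

\bibitem[DHS]{DHS} F. Dahmani, M. Hagen, A. Sisto, Dehn filling Dehn twists, arXiv:1812.09715.

\bibitem[FM]{FM} B. Farb, D. Margalit, A primer on mapping class groups, Princeton University Press, 2012.

\bibitem[GZ]{GZ} P. Guo, P. Zhang, Exceptional cycles for perfect complexes over gentle algebras, arXiv preprint, 2019.

\bibitem[I]{I} N. V. Ivanov, Fifteen problems about the mapping class groups, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006, 71--80.

\bibitem[Ke]{Ke} A. Keating, Dehn twists and free subgroups of symplectic mapping class groups, J. Topol. 7 (2014), 436--474.

\bibitem[KYZ]{KYZ} B. Keller, D. Yang, G. Zhou, The Hall algebra of a spherical object, J. Lond. Math. Soc. 80 (2009), 771--784.

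\bibitem[Ki]{Ki} J. Kim, A freeness criterion for spherical twists, J. Pure Appl. Algebra (2018).

\bibitem[LS]{LS} R. C. Lyndon, P. E. Schupp, Combinatorial group theory, Springer, 1977.

\bibitem[MM]{MM} H. Masur, Y. Minsky, Geometry of the complex of curves II: hierarchical structure, Geom. Funct. Anal. 10 (2000), 902--974.

\bibitem[NV]{NV} A. Nordskova, Y. Volkov, Faithful actions of braid groups by twists along ADE-configurations of spherical objects, arXiv preprint, 2019.

\bibitem[RV]{RV} I. Reiten, M. Van den Bergh, Noetherian hereditary abelian categories satisfying Serre duality, J. Amer. Math. Soc. 15 (2002), 295--366.

\bibitem[Sa]{Sa} A. Savelyeva, Central derived autoequivalences of K3 surfaces, arXiv:2409.16877.

\bibitem[ST]{ST} P. Seidel, R. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001), 37--108.

\bibitem[V]{V} Y. Volkov, Groups generated by two twists along spherical sequences, arXiv:1901.10904.

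\end{thebibliography}
\end{document}
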